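\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\textsc{\Large Closure and non-uniqueness in the fast rotation limit for two-dimensional density-dependent incompressible fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
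{\footnotesize We study the low Rossby number limit of the non-homogeneous incompressible Navier-Stokes equations on the two-dimensional torus, near a non-constant density $\rho_0$. The limit equation known so far is underdetermined. We prove that the density converges in $L^2$ at the optimal rate $\sqrt\veps$, and we identify the missing information with a nonnegative defect measure. If the level sets of $\rho_0$ are connected and the mean flow runs along them in the direction of $\nabla^\perp\rho_0$, the defect vanishes, also for ill-prepared data, and the whole family converges to the solution of a closed linear problem. In the opposite direction the flow is unstable, with growth rate of order $\veps^{-1/3}$. As a consequence the closed problem fails for every smooth positive non-constant $\rho_0$, and a single initial state can have a continuum of limits.}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76U05, 76E07 (secondary).}

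\paragraph*{Keywords:}{\small variable density; Coriolis force; low Rossby number; defect measure; nonlinear instability.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We are interested in the limit $\veps\to0$ in the system
\begin{equation}\label{eq:NSC}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0\\[1ex]
\pa_t(\rho u)+\dive(\rho u\otimes u)+\dfrac1\veps\nabla\Pi+\dfrac1\veps\,\rho u^\perp-\nu\Delta u=0\\[1ex]
\dive u=0
\end{array}\right.
\end{equation}
on $\R_+\times\T^2$. The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$. The viscosity $\nu>0$ is fixed, $\veps$ is the Rossby number and $v^\perp=(-v_2,v_1)$. The initial densities are $O(\veps)$ perturbations of a given profile $\rho_0$.

This problem was introduced by Fanelli and Gallagher \cite{FG}, who found a closed limit system when $\rho_0$ is constant. For variable $\rho_0$, under a non-degeneracy condition on its critical points, they proved that subsequences of $u_\veps$ and $\sigma_\veps=(\rho_\veps-\rho_0)/\veps$ converge weakly, and that the limits satisfy $\dive u=\dive(\rho_0u)=0$ and
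\begin{equation}\label{eq:FG}
\pa_t\bigl(\curl(\rho_0u)-\sigma\bigr)-\nu\Delta\curl u+\curl(\rho_0\nabla\Gamma)=0
\end{equation}
for some distribution $\Gamma$. As no equation for $\sigma$ is available, this does not determine $u$. Cobb and Fanelli \cite{CF} extended the result to MHD and proved strong convergence of the densities in Lebesgue spaces. Bravin and Fanelli \cite{BF} extended it to thin three-dimensional domains. In both works the limit is still underdetermined, and we know of no later progress on this point. The inviscid result of Sbaiz \cite{Sb} concerns nearly constant densities.

There is a natural candidate for a closed problem. Since $\rho_\veps$ is transported, one expects the averages of $\sigma$ over the level sets of $\rho_0$ to be constant in time. Then \eqref{eq:FG} formally reduces to
\begin{equation}\label{eq:formal}
\rho_0\pa_t\bar u+\nabla\Pi+\rho_0\nabla\Gamma-\nu\Delta\bar u=0,\qquad\dive\bar u=\dive(\rho_0\bar u)=0 .
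\end{equation}
One would like to prove that $u_\veps$ always converges to the solution of \eqref{eq:formal}.

\medbreak
We show that this is false, and that its validity depends on a sign. First, for all the data considered in \cite{FG}, we prove that $\|\rho_\veps-\rho_0\|_{L^2}=O(\sqrt\veps)$. We then compute the averages of $\sigma$ in terms of a nonnegative measure, whose mass is the limit of $\|\rho_\veps-\rho_0\|^2_{L^2}/2\veps$ (Theorem \ref{t:defect}). Second, we prove that the energy of the fast waves is never passed to the limit flow (Theorem \ref{t:energy}). Together these facts give convergence to \eqref{eq:formal} when the mean flow has the direction of $\nabla^\perp\rho_0$ and the level sets of $\rho_0$ are connected (Theorem \ref{t:stable}). Third, if the flow has the opposite direction somewhere, a vanishing perturbation of the datum dissipates a fixed amount of energy in vanishing time (Theorem \ref{t:unstable}). For shear flows this produces a continuum of limits with the same initial state. So the lack of determination in \eqref{eq:FG} cannot be removed in general.

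The sign has a simple meaning. The Coriolis force acts on density anomalies like a gravity field $-u^\perp/\veps$, and this field points towards the heavier fluid exactly when $u\cdot\nabla^\perp\rho_0>0$. Otherwise an instability of Rayleigh-Taylor type develops, at wavelength $\veps^{1/3}$.

Several ideas come from elsewhere. The use of the invariants $\int\Phi(\rho)$ follows Arnold's stability method \cite{Ar}, and our measure is an analogue of the finite-amplitude wave activity of Nakamura and Zhu \cite{NZ}. The convective term is treated by a short version of the compensated compactness argument of \cite{LM,GSR,FG}. The averaged energy balance uses a commutator in the manner of \cite{CET}. The passage from linear to nonlinear instability follows the scheme of \cite{GS,Gr}. The main new tools are the averaging argument of Section \ref{s:energy} and the functional of Lemma \ref{l:growth}, which gives the exact growth rate without any symmetry.

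\medbreak
The results are stated in Section \ref{s:results}. They are proved, in the same order, in Sections \ref{s:sing} to \ref{s:unstable}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assumptions and results}\label{s:results}

We write $\nabla^\perp=(-\pa_2,\pa_1)$, $\curl v=\pa_1v_2-\pa_2v_1$ and $v\otimes w:\nabla\psi=v_iw_j\pa_i\psi_j$. The norm of $L^2(\T^2)$ is $\|\cdot\|$, and an integral without domain or differential is over $\T^2$.

\subsection{Main assumptions}\label{ss:hyp}

Let $\rho_0\in C^2(\T^2)$ with $0\le\rho_0\le\rho^*$ and $\rho_0\not\equiv0$. The initial densities satisfy
$$
0\le\rho_{0,\veps}=\rho_0+\veps r_{0,\veps}\le2\rho^*,\qquad r_{0,\veps}\stackrel{*}{\rightharpoonup}r_0\ \text{ in }L^\infty .
$$
The initial momenta $m_{0,\veps}$ vanish where $\rho_{0,\veps}$ does, converge weakly in $L^2$ to $m_0$, and have bounded energy $E_{0,\veps}=\frac12\int|m_{0,\veps}|^2/\rho_{0,\veps}$. These are the assumptions of \cite{FG} on the torus, without the condition on the critical points of $\rho_0$.

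We let $(\rho_\veps,u_\veps)$ be any global finite energy weak solution with these data, as in \cite[Section 2]{FG} and \cite[Chapter 2]{Li}. Thus $\rho_\veps$ is bounded and continuous in time with values in $L^2$, the equations hold in the weak sense, and for almost every $t$
\begin{equation}\label{eq:EI}
\frac12\int\rho_\veps|u_\veps|^2(t)+\nu\int_0^t\|\nabla u_\veps\|^2dt'\le E_{0,\veps}.
\end{equation}
By renormalisation (see \cite[Chapter 2]{Li}), $0\le\rho_\veps\le2\rho^*$, and $\int\Phi(\rho_\veps(t))$ does not depend on $t$ for any $\Phi\in C^1(\R)$. A \emph{limit point} is a weak limit of a subsequence of $u_\veps$ in $L^2_{\rm loc}(\R_+;H^1)$.

\subsection{The Coriolis operator and the closed problem}

Set
$$
\mc K=\bigl\{\psi\in H^1:\ \dive\psi=0,\ \rho_0\psi^\perp\text{ is a gradient}\bigr\},\qquad Z=\nabla^\perp\rho_0,\qquad\psi_a=a(\rho_0)Z .
$$
Every $\psi\in\mc K$ satisfies $\psi\cdot\nabla\rho_0=0$, and $\psi_a\in\mc K$ for $a\in C^1(\R)$.

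Assume now that $\rho_0>0$. Let $H$ be the space of divergence-free $L^2$ fields, with scalar product $(v,w)=\int\rho_0v\cdot w$. Let $\mc V=H\cap H^1$, so that $\mc V\subset H\subset\mc V'$. The formula $(Lv,w)=\int\rho_0v^\perp\cdot w$ defines a bounded skew-adjoint operator on $H$, and
\begin{equation}\label{eq:L}
\curl(\rho_0Lv)=v\cdot\nabla\rho_0 .
\end{equation}
Hence $L$ maps $H$ boundedly into $\mc V$. We have $\mc K=\ker L\cap\mc V$, and we denote by $P$ the orthogonal projector onto $\ker L$.

For $u_0\in H$, the \emph{closed problem} is the following weak form of \eqref{eq:formal}: find $\bar u\in C(\R_+;H)\cap L^2_{\rm loc}(\R_+;\mc K)$ such that
\begin{equation}\label{eq:closed}
(\bar u(t),\psi)+\nu\int_0^t\!\!\int\nabla\bar u:\nabla\psi=(u_0,\psi)\qquad\text{for all }\psi\in\mc K,\ t\ge0 .
\end{equation}
This is a standard parabolic problem. It has a unique solution, which satisfies the energy equality, and $\bar u(0)=Pu_0$ if $Pu_0\in\mc K$.

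\subsection{Statement of the results}

The first statement allows vacuum and weakly convergent data.

\begin{thm}\label{t:defect}
Under the assumptions of Subsection \ref{ss:hyp}, for every $T>0$,
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\|\rho_\veps(t)-\rho_0\|\le C_T\sqrt\veps .
\end{equation}
Every sequence $\veps\to0$ has a subsequence along which $u_\veps\rightharpoonup u\in L^2_{\rm loc}(\R_+;\mc K)$ and $\sigma_\veps\stackrel{*}{\rightharpoonup}\sigma$ in $L^\infty_{\rm loc}(\R_+;(C^2)')$, with the following property. There are nonnegative measures $\mu_t$ on $[0,2\rho^*]$, whose mass is the weak-$*$ limit in time of $\|\rho_\veps(t)-\rho_0\|^2/2\veps$, such that for almost every $t$ and all $a\in C^1$, $\phi\in C^2$,
\begin{gather}
\int\rho_0u(t)\cdot\psi_a+\nu\int_0^t\!\!\int\nabla u:\nabla\psi_a=\int m_0\cdot\psi_a+\int a\,d\mu_t,\label{eq:limit}\\
\lan\sigma(t)-r_0,\phi(\rho_0)\ran=-\int\phi'\,d\mu_t .\label{eq:sigma}
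\end{gather}
\end{thm}

In the next two theorems the velocities converge strongly, but they are ill-prepared: the wave component $u_0-Pu_0$ is an arbitrary field of finite energy.

\begin{thm}\label{t:energy}
Assume in addition that $\rho_0>0$ and $m_{0,\veps}=\rho_{0,\veps}u_{0,\veps}$, with $u_{0,\veps}\to u_0$ in $H$. Then every limit point $u$ satisfies, for almost every $t$,
\begin{equation}\label{eq:mean}
\frac12\|u(t)\|_H^2+\nu\int_0^t\|\nabla u\|^2dt'\le\frac12\|Pu_0\|_H^2 .
\end{equation}
If $Pu_0=\psi_{a_0}$ with $0\le a_0\in C^1$, then $\|u(t)-Pu_0\|_H^2\le\frac12\nu t\,\|\nabla Pu_0\|^2$.
\end{thm}

\begin{thm}\label{t:stable}
Under the assumptions of Theorem \ref{t:energy}, let $\rho_0$ be a smooth Morse function whose regular level sets are connected. Let $Pu_0=\psi_{a_0}$ with $a_0$ smooth and positive. Then the whole family $u_\veps$ converges weakly to the solution $\bar u$ of \eqref{eq:closed}, and $\mu_t=0$.
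\end{thm}

For smooth data with positive density and fixed $\veps$, system \eqref{eq:NSC} has a unique global smooth solution, which depends continuously on the data. This is the classical two-dimensional theory \cite{AKM,Da}; the Coriolis term does no work and is treated as a force in $L^2_{\rm loc}(\R_+;H^1)$. The last theorem refers to these solutions.

\begin{thm}\label{t:unstable}
Let $\rho_0>0$ and $u_0\in\mc K$ be smooth, with $u_0\cdot\nabla^\perp\rho_0<0$ at some point.
\begin{itemize}
\item[\rm(i)] There are $c_0>0$, times $t_\veps=O(\veps^{1/3}|\log\veps|)$ and smooth divergence-free fields $u_{0,\veps}$ with $\|u_{0,\veps}-u_0\|_{L^\infty}\le C\veps^{1/12}$, such that the solutions with data $(\rho_0,u_{0,\veps})$ satisfy, for small $\veps$,
\begin{equation}\label{eq:loss}
\nu\int_0^{t_\veps}\|\nabla u_\veps\|^2dt\ge c_0,\qquad\|\rho_\veps(t_\veps)-\rho_0\|\ge c_0\sqrt\veps .
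\end{equation}
Every limit point satisfies $\|u(t)\|_H^2\le\|u_0\|_H^2-2c_0$ for almost every $t$. In particular it does not solve \eqref{eq:closed} on any interval $[0,T]$.
\item[\rm(ii)] Suppose that $\rho_0=\rho_0(x_2)$ and $u_0=(U_0(x_2),0)$, and fix $N\ge1$. Then the data in {\rm(i)} can be chosen with $\|u_{0,\veps}-u_0\|_{C^N}\le\veps^N$. The families with $\rho_{0,\veps}=\rho_0$ that obey this bound have a continuum of distinct limit points, and $\bar u$ is one of them.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) applies to every smooth positive non-constant $\rho_0$, with $u_0=-Z$. It shows that the rate \eqref{eq:rate} is optimal. With Theorem \ref{t:energy} it gives an exact criterion for $u_0=\psi_{a_0}$, with $a_0$ smooth: all limit points of all families with $u_{0,\veps}\to u_0$ take the initial value $u_0$ if and only if $a_0\ge0$ on the range of $\rho_0$. The profile $\rho_0=3+\cos x_1+\cos x_2$ satisfies the assumptions of Theorem \ref{t:stable}. For it, the closed problem always holds if $Pu_0=Z$ and can fail if $u_0=-Z$.
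\end{rem}

\begin{rem}
Some questions are left open. We do not prove Theorem \ref{t:stable} when the level sets have several components, as they do for a generic Morse function, or when $a_0$ is only nonnegative. In the unstable case we do not describe the limit after the initial loss of energy. We do not treat the whole plane.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the singular perturbation}\label{s:sing}

This section proves Theorem \ref{t:defect}. We drop the index $\veps$ except when passing to the limit, and we set $s=\rho-\rho_0$ and $V=\rho u$. Since $\int\rho$ is bounded below, \eqref{eq:EI} and the Poincar\'e inequality bound $u$ in $L^2(0,T;H^1)$.

\subsection{Uniform bounds}

Given $a\in C^1$, choose $\Phi$ with $\Phi''=a$ and define
$$
\int a\,d\mu_{\veps,t}=\frac1\veps\int_{\T^2}\int_{\rho_0(x)}^{\rho(t,x)}\bigl(\rho(t,x)-\lambda\bigr)a(\lambda)\,d\lambda\,dx=\frac1\veps\int\bigl(\Phi(\rho)-\Phi(\rho_0)-\Phi'(\rho_0)s\bigr).
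$$
This is a nonnegative measure on $[0,2\rho^*]$. Its mass is $\|s(t)\|^2/2\veps$, which is $O(\veps)$ at $t=0$. We have $\psi_a=\nabla^\perp\bigl(\Phi'(\rho_0)\bigr)$, so the conservation of $\int\Phi(\rho)$ and the mass equation give
\begin{equation}\label{eq:casimir}
\int a\,d(\mu_{\veps,t}-\mu_{\veps,0})=-\int\bigl(\sigma_\veps(t)-r_{0,\veps}\bigr)\Phi'(\rho_0)=-\frac1\veps\int_0^t\!\!\int V^\perp\cdot\psi_a .
\end{equation}
By the momentum equation, for almost every $t$,
\begin{equation}\label{eq:mom}
\int a\,d(\mu_{\veps,t}-\mu_{\veps,0})=\int\bigl(V(t)-m_{0,\veps}\bigr)\cdot\psi_a+\int_0^t\!\!\int(\nu\nabla u-V\otimes u):\nabla\psi_a .
\end{equation}
The right-hand side is bounded by \eqref{eq:EI}. Taking $a=1$ proves \eqref{eq:rate}, and therefore
\begin{equation}\label{eq:sLp}
\|s(t)\|_{L^p}\le C_T\,\veps^{1/p}\qquad(2\le p<\infty,\ t\le T).
\end{equation}
The same computation, with any $C^2$ function in place of $\Phi'(\rho_0)$, bounds $\sigma_\veps$ in $L^\infty(0,T;(C^2)')$.

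\subsection{Passing to the limit}

Extract a subsequence along which $u_\veps$, $\sigma_\veps$ and $\mu_\veps$ converge weakly. By \eqref{eq:sLp}, $V_\veps\rightharpoonup\rho_0u$. Multiplying the momentum equation by $\veps$ then shows that $u(t)\in\mc K$. Formula \eqref{eq:sigma} follows from \eqref{eq:casimir}. Formula \eqref{eq:limit} follows from \eqref{eq:mom} once the convective term is shown to vanish.

For divergence-free $v\in H^1$ one has
$$
\dive(\rho_0v\otimes v)=\curl(\rho_0v)\,v^\perp+\tfrac12\rho_0\nabla|v|^2+|v|^2\nabla\rho_0 ,
$$
and hence
\begin{equation}\label{eq:alg}
\int\rho_0v\otimes v:\nabla\psi=\int\curl(\rho_0v)\,v\cdot\psi^\perp\qquad(\psi\in\mc K).
\end{equation}
Since $\psi_a^\perp=-a(\rho_0)\nabla\rho_0$, and in view of \eqref{eq:sLp}, it suffices to show that
$$
\int_0^t\!\!\int a(\rho_0)\,\curl(\rho_0u_\veps)\,\dive(\rho_0u_\veps)\longrightarrow0 .
$$
The curl is bounded in $L^2_tL^2$. The divergence equals $u_\veps\cdot\nabla\rho_0$ and is bounded in $L^2_tH^1$. Truncating both to frequencies at most $N$ therefore costs $O(1/N)$. For fixed $N$ we may then replace the truncation of $\rho_0u_\veps$ by the truncation $V_N$ of $V_\veps$, at the cost of $o(1)$. The curl of the momentum equation gives $\dive V_N=-\veps\pa_t\curl V_N+O_N(\veps)$ in $L^2_tL^2$, so
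$$
\int_0^t\!\!\int a(\rho_0)\curl V_N\,\dive V_N=-\frac\veps2\Bigl[\int a(\rho_0)(\curl V_N)^2\Bigr]_0^t+O_N(\veps)=O_N(\veps).
$$
Letting $\veps\to0$ and then $N\to\infty$ proves Theorem \ref{t:defect}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy of the limit flow}\label{s:energy}

We now prove Theorem \ref{t:energy}. The method is to write the energy balance of the velocity averaged over a time $\tau=M\veps$, and to let first $\veps\to0$ and then $M\to\infty$.

Fix $T>0$ and $M\ge1$. The symbol $\lesssim$ allows constants that depend on $T$ and $M$, but not on $\veps$. The density is now bounded below, so $u$ is bounded in $L^\infty_tL^2$. By \eqref{eq:sLp} and the Gagliardo-Nirenberg inequalities,
\begin{equation}\label{eq:su}
\|u\|_{L^4}\lesssim\|u\|_{H^1}^{1/2},\qquad\|su\|\lesssim\veps^{1/4}\|u\|_{H^1}^{1/2},\qquad\|su\|_{L^4}\lesssim\veps^{1/8}\|u\|_{H^1}^{3/4}.
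\end{equation}

\subsection{Description of the waves}

For $v\in H$ put $v_\theta=e^{-\theta L}v$. The operator $e^{-\theta L}-1$ maps $H$ into $\mc V$ with norm at most $C|\theta|$. In particular the group acts on $\mc V$ and $\mc V'$.

Define $\pi(t)\in H$ by $(\pi(t),\psi)=\int V(t)\cdot\psi$ for $\psi\in H$. Then $\|\pi-u\|\lesssim\|su\|$, and $\pi(0)\to u_0$ in $H$. The momentum equation reads $\pa_t\pi+\veps^{-1}L\pi=g$ in $\mc V'$, where
$$
\lan g,\psi\ran=\frac1\veps\int su\cdot(\psi^\perp-L\psi)+\int(V\otimes u-\nu\nabla u):\nabla\psi .
$$
Using either \eqref{eq:su}, or $\|s\|\lesssim\sqrt\veps$ and $\mc V\subset L^4$, we get
\begin{gather}
|\lan g,\psi\ran|\lesssim\veps^{-3/4}\|u\|_{H^1}^{1/2}\|\psi\|+\|u\|_{H^1}\|\psi\|_{H^1},\label{eq:g1}\\
\|g\|_{\mc V'}\lesssim\veps^{-1/2}\|u\|_{H^1}^{1/2}+\|u\|_{H^1}.\label{eq:g2}
\end{gather}
For $t\in[0,T]$ and $\theta\in[0,M]$ set
$$
U(\theta)=u(t+\veps\theta),\qquad G(t)=\frac1M\int_0^M\|U\|_{H^1}^2d\theta,\qquad w(t)=\frac1M\int_0^Me^{\theta L}U(\theta)\,d\theta .
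$$
Note that $\int_0^TG\,dt\lesssim1$, $\veps G\lesssim1$ and $\|w\|_{H^1}\lesssim G^{1/2}$.

\begin{lemma}\label{l:wave}
One has
$$
\sup_\theta\|\pi(t+\veps\theta)-\pi(t)_\theta\|_{\mc V'}+\|w-\pi(t)\|_{\mc V'}+\|U(\theta)-w_\theta\|_{L^2_\theta L^2}\lesssim(\veps G)^{1/4}.
$$
\end{lemma}

\begin{proof}
The first two bounds follow from Duhamel's formula, \eqref{eq:g1} and \eqref{eq:su}. In the same way, $d=e^{\theta L}U(\theta)-e^{\theta'L}U(\theta')$ satisfies
$$
|(d,\psi)|\lesssim\veps^{1/4}\bigl(\|U(\theta)\|_{H^1}^{1/2}+\|U(\theta')\|_{H^1}^{1/2}+G^{1/4}\bigr)\|\psi\|+\veps G^{1/2}\|\psi\|_{H^1}.
$$
Take $\psi=d$ and integrate in $\theta$ and $\theta'$. This gives $\iint\|d\|^2d\theta\,d\theta'\lesssim(\veps G)^{1/2}+\veps G$, which implies the third bound.
\end{proof}

\subsection{The averaged energy balance}

Fix $\kappa\in C_c^\infty(0,1)$ with $\kappa\ge0$ and $\int_0^1\kappa=1$. Write $\lan f\ran=M^{-1}\int_0^M\kappa(\theta/M)f\,d\theta$, where functions of time are evaluated at $t+\veps\theta$. Set
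$$
u^\tau=\lan U\ran,\qquad\tilde U=U-u^\tau,\qquad Y=\veps\pa_tu^\tau+(u^\tau)^\perp,\qquad E^\tau=\int\lan V\ran\cdot u^\tau-\frac12\int\lan\rho\ran|u^\tau|^2 .
$$
Test the averaged momentum equation with $u^\tau$, and the averaged mass equation with $|u^\tau|^2/2$. Since $\lan V\ran=\lan\rho\ran u^\tau+\lan\rho\tilde U\ran$, we find
\begin{equation}\label{eq:balance}
\frac d{dt}E^\tau+\nu\|\nabla u^\tau\|^2=F^\tau:=\int\lan V\otimes\tilde U\ran:\nabla u^\tau+\frac1\veps\int\lan\rho\tilde U\ran\cdot Y .
\end{equation}
We have $\lan\tilde U\ran=0$ and $\rho(t+\veps\theta)-\rho(t)=-\veps\dive\int_0^\theta V\,d\theta'$. Therefore
\begin{equation}\label{eq:flux}
F^\tau=\int\lan V\otimes\tilde U\ran:\nabla u^\tau+\int\Bigl\lan\Bigl(\int_0^\theta V\,d\theta'\Bigr)\cdot\nabla(\tilde U\cdot Y)\Bigr\ran .
\end{equation}

These identities hold for any $M>0$, and we first use them with $\veps$ fixed and $M\to0$. Then $\tilde U\to0$ in $L^4_{t,x}\cap L^2_tH^1$, while $MY$ is bounded in that space and $\int_0^\theta V\,d\theta'=O(M)$ in $L^4_{t,x}$. So $F^\tau\to0$ in $L^1_t$, and the energy equality holds in $\mc D'(0,\infty)$ (compare \cite{Sk}). Returning to our fixed $M$, the averaged energy $\hat E=\frac12\lan\int\rho|U|^2\ran$ thus satisfies
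\begin{equation}\label{eq:Ehat}
\hat E'=-\nu\lan\|\nabla U\|^2\ran\le-\nu\|\nabla u^\tau\|^2,\qquad\hat E(0)\le E_{0,\veps}.
\end{equation}

Define, for $v\in H$ or $v\in\mc V$ as appropriate,
\begin{gather*}
A_Mv=\lan v_\theta\ran,\qquad W_M(v)=\tfrac12\bigl(\|v\|_H^2-\|A_Mv\|_H^2\bigr),\qquad\mc F_M(v)=\bigl\lan\mc T(v_\theta-A_Mv,A_Mv)\bigr\ran,\\
\mc T(z,y)=\int\rho_0z\otimes z:\nabla y+\int\curl(\rho_0z)\,z\cdot(y^\perp-Ly).
\end{gather*}
The operators $1-A_M$ and $1-A_M^*A_M$ map $H$ into $\mc V$ and commute with $L$. So $W_M$ is invariant under the group, and it is Lipschitz for the $\mc V'$ norm on bounded subsets of $H$. By Duhamel's formula,
\begin{equation}\label{eq:W}
\Bigl|\frac d{dt}W_M(\pi)\Bigr|\lesssim\|g\|_{\mc V'}.
\end{equation}
Integrating by parts in the first term of $\mc T$, we see that $\mc F_M$ extends continuously to $X=H\cap L^4$, with $|\mc F_M(v)|\lesssim\|v\|^2\|v\|_{L^4}$.

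\begin{lemma}\label{l:flux}
One has $|F^\tau-\mc F_M(w)|\lesssim(\veps G)^{1/8}G$ and
$$
\bigl|E^\tau-\tfrac12\|u^\tau\|_H^2\bigr|+\bigl|\hat E-W_M(\pi)-E^\tau\bigr|\lesssim(\veps G)^{1/4}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:su} and Lemma \ref{l:wave}, the quantities $E^\tau$, $\frac12\|u^\tau\|_H^2$ and $\frac12\|A_Mw\|_H^2$ agree up to $O((\veps G)^{1/4})$. The same is true of $\hat E$ and $\frac12\|w\|_H^2$, and of $W_M(w)$ and $W_M(\pi)$. This proves the second estimate.

Both $U$ and $w_\theta$ are $O(G^{1/2})$ in $L^2_\theta H^1$ and $O(G^{1/4})$ in $L^2_\theta L^4$. By interpolation and \eqref{eq:su},
$$
\|U-w_\theta\|_{L^2_\theta L^4}+\|V-\rho_0w_\theta\|_{L^2_\theta L^4}\lesssim(\veps G)^{1/8}G^{1/4}.
$$
The term $\veps\pa_tu^\tau$ is an average of $U$ against a bounded kernel. So \eqref{eq:flux} is a trilinear form in $(V,U,U)$ with one space derivative. Replace first $V$ by $\rho_0w_\theta$, and then each $U$ by $w_\theta$, integrating by parts so that the derivative never falls on the difference. Each replacement costs $O\bigl((\veps G)^{1/8}G^{1/4}\cdot G^{1/4}\cdot G^{1/2}\bigr)$.

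After these replacements $Y=(A_Mw)^\perp-LA_Mw$, and \eqref{eq:L} gives
$$
-\dive\int_0^\theta\rho_0w_{\theta'}\,d\theta'=\curl\bigl(\rho_0(w_\theta-w)\bigr).
$$
As $\lan w_\theta-A_Mw\ran=0$, the right-hand side may be changed to $\curl(\rho_0(w_\theta-A_Mw))$. The resulting expression is $\mc F_M(w)$.
\end{proof}

\subsection{The times of concentration}

Lemma \ref{l:flux} does not control $F^\tau$ when $\veps G$ is of order one. Near such times we use the total energy instead.

Choose a maximal $\tau$-separated family in $\{t\le T:\veps G(t)>\veps^{1/24}\}$. By \eqref{eq:EI} it has $O(\veps^{-1/24})$ points. Add the point $0$ to it. Let $\chi(t)\in[0,1]$ vanish within distance $\veps^{3/4}$ of these points, equal $1$ beyond distance $2\veps^{3/4}$, and satisfy $|\chi'|\le\veps^{-3/4}$. The set $I=\{\chi<1\}$ has measure $O(\veps^{17/24})$, and $\veps G\le\veps^{1/24}$ wherever $\chi>0$. Put
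$$
\mc E=\chi E^\tau+(1-\chi)\bigl(\hat E-W_M(\pi)\bigr).
$$
By \eqref{eq:balance}, \eqref{eq:Ehat}, \eqref{eq:W} and Lemma \ref{l:flux}, we have $\mc E'+\nu\|\nabla u^\tau\|^2\le\mc F_M(w)+e$, where
\begin{align*}
\int_0^T|e|\,dt&\lesssim\veps^{1/192}+\int_I\Bigl(\veps^{-3/4}(\veps G)^{1/4}+\|g\|_{\mc V'}+|\mc F_M(w)|\Bigr)dt\\
&\lesssim\veps^{1/192}+\veps^{-1/2}|I|^{3/4}+|I|^{1/2}\longrightarrow0 .
\end{align*}
Here we used \eqref{eq:g2} and H\"older's inequality. Moreover $\limsup\mc E(0)\le\frac12\|A_Mu_0\|_H^2$, and $\mc E-\frac12\|u^\tau\|_H^2\to0$ in $L^1(0,T)$.

Let $\zeta\in C^1([0,T])$ be nonincreasing, with $\zeta(0)=1$ and $\zeta(T)=0$. Along a subsequence with $u_\veps\rightharpoonup u$ we also have $u_\veps^\tau\rightharpoonup u$. By lower semicontinuity,
\begin{equation}\label{eq:almost}
\int_0^T\Bigl(-\frac{\zeta'}2\|u\|_H^2+\nu\zeta\|\nabla u\|^2\Bigr)dt\le\frac12\|A_Mu_0\|_H^2+\limsup_{\veps\to0}\int_0^T\zeta\,\mc F_M(w_\veps)\,dt ,
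\end{equation}
where $w_\veps$ denotes the function $w$ built from $u_\veps$.

\subsection{Conclusion}

Let $\nn_\veps$ be the image of the measure $\zeta\,dt$ under $u_\veps:[0,T]\to X$. These measures are tight, because $\mc V$ is compactly embedded in $X$. Along a further subsequence, independent of $M$, they converge narrowly to a measure $\nn$. It is carried by a ball of $H$, and $\int\|v\|_{H^1}^2d\nn<\infty$.

By Lemma \ref{l:wave}, the differences $u_\veps(\cdot+\veps\theta)-e^{-\theta L}u_\veps$ and $w_\veps-u_\veps$ tend to $0$ in $L^2(0,T;\mc V')$. They are bounded in $L^2(0,T;\mc V)$, so they tend to $0$ in $L^2(0,T;X)$. Hence $\nn$ is invariant under $e^{-\theta L}$. Since $\mc F_M$ is continuous and uniformly integrable, the last term of \eqref{eq:almost} becomes $\int\mc F_M\,d\nn$.

Now let $M\to\infty$. By the spectral theorem, $A_Mv\to Pv$ in $H$ for each $v$. By the mean ergodic theorem, applied to the function $v\mapsto v$, this convergence holds in $L^2(\nn;\mc V)$, and hence also in $L^4(\nn;L^4)$. Using the invariance of $\nn$ and $Pv_\theta=Pv$, we get
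$$
\lim_{M\to\infty}\int\mc F_M\,d\nn=\int\mc T(v-Pv,Pv)\,d\nn .
$$

We claim that the right-hand side is zero. Write $y=Pv$, $z=v-Pv$ and $\eta=\curl(\rho_0z)$. Along an orbit of the group, $y$ is constant and $\pa_\theta\eta=-z\cdot\nabla\rho_0$. By \eqref{eq:alg},
$$
\mc T(z,y)=2\int\eta\,z\cdot y^\perp .
$$
On the set $\{Z=0\}$ the function $\curl(\rho_0v_\theta)$ does not depend on $\theta$. Averaging in $\theta$ shows that $\eta=0$ there, for $\nn$-almost every $v$. On $\{Z\ne0\}$ we have $y=a(x)Z$, so that $2\eta\,z\cdot y^\perp=\pa_\theta(a\eta^2)$. The function $v\mapsto\int_{\{Z\neq0,\,|a|\le n\}}a\eta^2$ is $\nn$-integrable, so its derivative along the orbits has zero mean. Letting $n\to\infty$, dominated convergence proves the claim.

Thus \eqref{eq:almost} holds with right-hand side $\frac12\|Pu_0\|_H^2$. Since $\zeta$ is arbitrary, this is \eqref{eq:mean}.

Finally, let $\psi=Pu_0=\psi_{a_0}$ with $a_0\ge0$. Then \eqref{eq:limit} gives $(u(t),\psi)\ge\|\psi\|_H^2-\nu\int_0^t\!\int\nabla u:\nabla\psi$. Combining this with \eqref{eq:mean},
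$$
\|u(t)-\psi\|_H^2\le2\nu\int_0^t\!\!\int\bigl(\nabla u:\nabla\psi-|\nabla u|^2\bigr)\le\tfrac12\nu t\,\|\nabla\psi\|^2 .
$$
Theorem \ref{t:energy} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stable case}\label{s:stable}

In this section the assumptions of Theorem \ref{t:stable} are in force.

\subsection{Study of the closed problem}

Let $J=(\min\rho_0,\max\rho_0)$ and
$$
\ell(\lambda)=\int_{\{\rho_0=\lambda\}}|\nabla\rho_0|\,dl=\int_{\{\rho_0<\lambda\}}\Delta\rho_0 .
$$
This function is continuous and positive on $J$. A field in $\ker L$ has the form $aZ$ with $Z\cdot\nabla a=0$. Each regular level set is a single orbit of $Z$, so $a$ is a function of $\rho_0$. By the coarea formula, the map $a\mapsto\psi_a$ identifies $L^2(J,\lambda\ell(\lambda)\,d\lambda)$ with $\ker L$. We write $\psi_a\ge0$ when $a\ge0$.

\begin{lemma}\label{l:cone}
\begin{itemize}
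\item[\rm(i)] The fields $\psi_a$ with $a\in C^1(\R)$ are dense in $\mc K$. Those with $a\ge0$ are dense among the nonnegative elements of $\mc K$.
\item[\rm(ii)] One has $\bar u\in H^1_{\rm loc}([0,\infty);\mc K)$, $\bar u\ge0$ and $C\bar u-\pa_t\bar u\ge0$, for some constant $C>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi=\psi_a\in\mc K$. Every level in $J$ contains a regular point, so $a\in H^1_{\rm loc}(J)$. With $e=Z/|Z|$ we have
\begin{equation}\label{eq:polar}
|\nabla\psi|^2=|\nabla(\psi\cdot e)|^2+|\psi|^2|\nabla e|^2 .
\end{equation}
Near an extremum $x_0$, non-degeneracy gives $|\nabla e|\ge c/|x-x_0|$, so $\psi/|x-x_0|\in L^2$. Cutting off $a$ near the ends of $J$ therefore approximates $\psi$ in $H^1$. Mollifying $a$ then proves (i).

By \eqref{eq:polar}, $\psi_{|a|}$ belongs to $\mc K$ and has the same Dirichlet integral as $\psi_a$. Let $\mc S$ be the self-adjoint operator on $\ker L$ defined by the closed form $\nu\|\nabla\psi\|^2$ with domain $\mc K$. The first Beurling-Deny criterion \cite[Theorem XIII.50]{RS} says that a form which does not increase under $a\mapsto|a|$ generates a positivity preserving semigroup. So $e^{-t\mc S}$ preserves positivity, and $\bar u=e^{-t\mc S}\psi_{a_0}\ge0$.

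By the coarea and Stokes formulas, $\mc S\psi_{a_0}=\psi_b$ with
$$
b(\lambda)=-\frac\nu{\lambda\,\ell(\lambda)}\int_{\{\rho_0<\lambda\}}\Delta\curl\psi_{a_0}.
$$
This function is bounded. Indeed, near $\min\rho_0$ the integral is $O(|\{\rho_0<\lambda\}|)$, while $\ell(\lambda)\ge c\,|\{\rho_0<\lambda\}|$. Near $\max\rho_0$ the same holds with $\{\rho_0>\lambda\}$. Hence $\psi_{a_0}$ lies in the domain of $\mc S$, which gives the regularity in time. For large $C$ we have $Ca_0+b\ge0$, and so $C\bar u-\pa_t\bar u=e^{-t\mc S}\psi_{Ca_0+b}\ge0$.
\end{proof}

\subsection{Identification of the limit}

Let $u$ be a limit point and $w=u-\bar u$. For $\psi\in\mc K$ set
$$
\mc D_t(\psi)=(w(t),\psi)+\nu\int_0^t\!\!\int\nabla w:\nabla\psi .
$$
By \eqref{eq:limit} and \eqref{eq:closed}, $\mc D_t(\psi_a)=\int a\,d\mu_t$. By Lemma \ref{l:cone}(i), $\mc D_t(\psi)\ge0$ for all $\psi\ge0$ in $\mc K$.

Subtract the energy equality for $\bar u$ from \eqref{eq:mean}:
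$$
\frac12\|w(t)\|_H^2+\nu\int_0^t\|\nabla w\|^2dt'+(w(t),\bar u(t))+2\nu\int_0^t\!\!\int\nabla w:\nabla\bar u\le0 .
$$
We have $(\pa_t\bar u,w)=-\nu\int\nabla\bar u:\nabla w$. An integration by parts in time then shows that the last two terms add up to $\mc D_t(\bar u(t))-\int_0^t\mc D_{t'}(\pa_t\bar u)\,dt'$. By Lemma \ref{l:cone}(ii),
$$
\frac12\|w(t)\|_H^2+\mc D_t(\bar u(t))\le\int_0^t\mc D_{t'}(\pa_t\bar u)\,dt'\le C\int_0^t\mc D_{t'}(\bar u(t'))\,dt' .
$$
Since $\mc D_t(\bar u(t))\ge0$, Gronwall's lemma gives $w=0$. Then $\mc D_t=0$ and $\mu_t=0$. The limit point is unique, so the whole family converges. Theorem \ref{t:stable} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The unstable case}\label{s:unstable}

Let $\rho_0$ and $u_0$ be as in Theorem \ref{t:unstable}, and set
$$
h=\veps^{1/3},\qquad b=|u_0|^2\,u_0^\perp\cdot\nabla\rho_0,\qquad\lambda_*=\Bigl(\frac{4\max b}{27\nu}\Bigr)^{1/3}.
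$$
We have $\max b>0$, because $u_0^\perp\cdot\nabla\rho_0=-u_0\cdot Z$. Also $|b|=|u_0|^3|\nabla\rho_0|$, because $u_0\cdot\nabla\rho_0=0$. We show that errors grow at most at a rate close to $\lambda_*/h$, and then we construct a wave packet which grows at almost that rate.

\subsection{Stability estimates}

Let $(\rho^a,u^a)$ be smooth, bounded uniformly in $\veps$, and such that $\dive u^a=0$. Define
\begin{gather*}
f=\pa_t\rho^a+\dive(\rho^au^a),\qquad g=\pa_t(\rho^au^a)+\dive(\rho^au^a\otimes u^a)+\veps^{-1}\rho^a(u^a)^\perp-\nu\Delta u^a,\\
\mc R=\|\mathbb Pg\|+\veps^{-1/2}\|f\|+\veps^{-1}\|f\|_{H^{-1}},\\
\mc G=\veps^{-1/2}\bigl(\|\nabla(\rho^a-\rho_0)\|_{L^\infty}+\|u^a-u_0\|_{L^\infty}\bigr)+\|\nabla u^a\|_{L^\infty}+\veps^{1/2}\|\pa_tu^a\|_{L^\infty},
\end{gather*}
where $\mathbb P$ is the Leray projector. Assume that $\rho^a(0)=\rho_0$. Let $(\rho,u)$ be the solution of \eqref{eq:NSC} with the same initial data as $(\rho^a,u^a)$, and put $r=\rho-\rho^a$ and $w=u-u^a$.

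\begin{lemma}\label{l:growth}
Let $\lambda_+>\lambda_*$. There are constants $c,C,\delta_0>0$ such that the following holds for small $\veps$. There is a function $\mc N(t)\ge c\,(\|w\|+\veps^{-1/2}\|r\|)$ with $\mc N(0)=0$ which satisfies, as long as $\mc N\le\delta_0$,
$$
\frac d{dt}\mc N^2+c\|\nabla w\|^2\le\Bigl(\frac{2\lambda_+}h+C\mc G\Bigr)\mc N^2+C\mc R\mc N .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a weight.} Fix $\lambda\in(\lambda_*,\lambda_+)$ and set $\Lambda=\lambda/h$. There is a smooth function $\alpha>0$ such that the field $K=u_0^\perp+\alpha\nabla\rho_0$ satisfies
\begin{equation}\label{eq:alpha}
|K|^4<64\,\nu\lambda^3\alpha .
\end{equation}
At each point this is an open convex condition on $\alpha$. By a partition of unity it suffices to solve it pointwise. If $b>0$, the choice $\alpha=|u_0|/(3|\nabla\rho_0|)$ gives $|K|^4/\alpha=\frac{256}{27}b\le64\nu\lambda_*^3$. If $b<0$, the choice $\alpha=|u_0|/|\nabla\rho_0|$ gives $K=0$. If $u_0=0$ take $\alpha$ small, and if $\nabla\rho_0=0$ take $\alpha$ large.

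\emph{Step 2: the functional.} Let $\omega=\curl w$, so that $\|\omega\|=\|\nabla w\|$ and $\Delta w=\nabla^\perp\omega$. Put $\varsigma=r/\veps$ and $\mathsf T=\rho u\otimes u-\rho^au^a\otimes u^a$, and define
\begin{gather*}
Q(t)=\int_0^t\bigl(-\nu\omega+\Delta^{-1}\curl\dive\mathsf T\bigr)dt',\\
\mc N^2=\frac12\int\rho|w|^2+\frac1{2\veps}\int\alpha r^2+\frac\Lambda\nu\|Q\|^2+\Bigl(\int_0^t\mc R\,dt'\Bigr)^2 .
\end{gather*}
Take the curl of the two momentum equations and eliminate the Coriolis terms by means of the mass equations. This gives $\varsigma=\Delta Q+\varsigma_1$, with
$$
\varsigma_1=\curl(\rho u-\rho^au^a)+\int_0^t\bigl(\curl g-\veps^{-1}f\bigr)dt',\qquad\|\varsigma_1\|_{H^{-1}}\le C\mc N .
$$
We have $\|Q\|\le Ch^{1/2}\mc N$ and $\|\varsigma\|\le Ch^{-3/2}\mc N$. From $\|\nabla Q\|^2=\int Q(\varsigma_1-\varsigma)$ we deduce that $\|Q\|_{H^1}\le Ch^{-1/2}\mc N$.

\emph{Step 3: its derivative.} With $D_t=\pa_t+u\cdot\nabla$, the differences solve
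\begin{gather*}
D_tr=-w\cdot\nabla\rho^a-f,\\
\rho D_tw+\frac{\rho w^\perp}\veps-\nu\Delta w+\nabla p=-\varsigma\,(u^a)^\perp-\rho w\cdot\nabla u^a-r(\pa_tu^a+u^a\cdot\nabla u^a)-g+fu^a .
\end{gather*}
Multiply them by $\alpha\varsigma$ and $w$, and add the derivatives of the last two terms of $\mc N^2$:
\begin{align*}
\frac d{dt}\mc N^2+\nu\|\omega\|^2={}&-\int\varsigma\,K\cdot w-2\Lambda\int Q\omega+\frac1{2\veps}\int r^2w\cdot\nabla\alpha\\
&+O\bigl(\Lambda\|Q\|\,\|\mathsf T\|+(1+\mc G)\mc N^2+\mc R\mc N\bigr).
\end{align*}
Since $r$ is bounded, Ladyzhenskaya's inequality gives
\begin{gather*}
\Lambda\|Q\|\,\|\mathsf T\|\le Ch^{-1/2}\mc N^2(1+\|w\|_{H^1}),\\
\frac1\veps\int r^2|w|\le\frac C\veps\|r\|^{3/2}\|w\|_{L^4}\le Ch^{-3/4}\mc N^2\|w\|_{H^1}^{1/2}.
\end{gather*}
Moreover, up to errors $O(\mc N\|w\|_{H^1})$,
$$
-\int\varsigma\,K\cdot w\simeq-\int Q\,\Delta(K\cdot w)\simeq-\int Q\,K\cdot\nabla^\perp\omega\simeq\int\omega\,K\cdot\nabla^\perp Q .
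$$
Set $\Xi=K\cdot\nabla^\perp Q-2\Lambda Q$. By Young's inequality, for $\mc N\le1$ and any $\kappa\in(0,\frac12)$,
\begin{equation}\label{eq:dN}
\frac d{dt}\mc N^2+\kappa\nu\|\omega\|^2\le\frac{\|\Xi\|^2}{4(1-2\kappa)\nu}+\frac{C_\kappa}h\bigl(h^{1/2}+\mc N^{2/3}\bigr)\mc N^2+C\mc G\mc N^2+C\mc R\mc N .
\end{equation}

\emph{Step 4: the main term.} The cross term in $\|\Xi\|^2$ is $O(\Lambda\|Q\|^2)$. Integrating by parts and using Step 2,
$$
\|\Xi\|^2\le\int|K|^2|\nabla Q|^2+4\Lambda^2\|Q\|^2+C\mc N^2\le\int|K|^2|Q\varsigma|+4\Lambda^2\|Q\|^2+Ch^{-1/2}\mc N^2 .
$$
By \eqref{eq:alpha} and $\lambda^3=\veps\Lambda^3$,
$$
|K|^2|Q\varsigma|\le4\Lambda^2Q^2+\frac{|K|^4\varsigma^2}{16\Lambda^2}\le4\Lambda^2Q^2+4\nu\Lambda\,\frac{\alpha r^2}\veps .
$$
Hence $\|\Xi\|^2\le(8\nu\Lambda+Ch^{-1/2})\mc N^2$. Insert this in \eqref{eq:dN}. Choose $\kappa$ so that $\lambda/(1-2\kappa)<\lambda_+$, and then take $\delta_0$ and $h$ small.
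\end{proof}

\subsection{The approximate solution}

In case (i) of Theorem \ref{t:unstable}, let $p=3/4$ and $u^b=u_0$. In case (ii), let $p=4N+1$ and $u^b=(U(t,x_2),0)$, where $\rho_0\pa_tU=\nu\pa_2^2U$ and $U(0)=U_0$. In the latter case $\int\rho_0U=0$ for all times, so $u^b=\bar u$ and $(\rho_0,\bar u)$ solves \eqref{eq:NSC} for every $\veps$. Fix $\lambda_\pm$ with
\begin{equation}\label{eq:gap}
0<\lambda_-<\lambda_*<\lambda_+,\qquad p\,(\lambda_+/\lambda_--1)<1/4 .
\end{equation}
In particular $\lambda_+<2\lambda_-$.

Let $x_*$ be a maximum point of $b$. Let $\xi$ be the vector with the direction of $u_0(x_*)$ and with $\nu|\xi|^3=\sqrt2\,|\nabla\rho_0(x_*)|$. Define
$$
q=\xi\cdot u_0,\quad\beta=\xi^\perp\cdot\nabla\rho_0,\quad D=\nu|\xi|^4,\quad\gamma=\frac{Dq}{\beta+iD},\quad\gamma_1=\frac{D-i\beta}{\rho_0|\xi|^2}.
$$
At $x_*$ we have $D=\sqrt2\,\beta$, and so $\re\gamma(x_*)=\frac{\sqrt2}3|\xi|\,|u_0(x_*)|=\lambda_*$. Choose a smooth function $\chi\not\equiv0$ supported in a small closed ball around $x_*$ on which $\re\gamma>\lambda_-$. On this ball $q$ and $\beta$ do not vanish. For $\delta\in(0,1]$ and $0\le t\le t_\veps:=p\lambda_-^{-1}h|\log h|$, set
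\begin{gather*}
S(t)=\delta\chi\,e^{\gamma(t-t_\veps)/h},\qquad S_1(t)=S(0)\,e^{-\gamma_1t/h^2},\qquad F=-\frac{qS}{\beta+iD},\qquad F_1=\frac{i\gamma_1S_1}\beta,\\
s^a=h^{3/2}\re\bigl[(S-S_1)e^{i\xi\cdot x/h}\bigr],\qquad\phi=h^{3/2}\re\bigl[(F+h^{-1}F_1)e^{i\xi\cdot x/h}\bigr],\\
\rho^a=\rho_0+s^a,\qquad u^a=u^b+\nabla^\perp\phi .
\end{gather*}
The pair $(S,F)$ is the growing wave. The pair $(S_1,F_1)$ is an initial layer, added so that $\rho^a(0)=\rho_0$. Put
$$
A(t)=\delta e^{\lambda_-(t-t_\veps)/h},\qquad B(t)=h^{-1/2}A(0)\,e^{-c_1t/h^2},\qquad0<2c_1<\min\re\gamma_1 .
$$
Then $A(0)=\delta h^p$. The inequalities defining $\lambda_-$ and $c_1$ are strict, so they absorb polynomial factors. Thus $S$ and all its space derivatives are $O(A)$, and $S_1$ and all its space derivatives are $O(h^{1/2}Be^{-c_1t/h^2})$.

\begin{lemma}\label{l:res}
Let $\iota=1$ in case {\rm(i)} and $\iota=0$ in case {\rm(ii)}. With $C$ independent of $\delta$ and of small $\veps$,
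$$
\mc R\le C\bigl(\iota+h^{-2/3}A+h^{-1}B+h^{-1}A^2\bigr),\qquad\int_0^{t_\veps}\mc G\,dt\le C .
$$
\end{lemma}

\begin{proof}
We have $s^a=O(h^{3/2}A)$ and $\nabla\phi=O(h^{1/2}A+Be^{-c_1t/h^2})$. Each further space derivative costs a factor $h^{-1}$. Also $u^b-u_0=O(t_\veps)$ and $Ae^{-c_1t/h^2}\le A(0)\le h^{1/2}$. It follows that
\begin{equation}\label{eq:quad}
\veps^{-1}\|s^a\nabla\phi\|_{L^\infty}\le Ch^{-1}(A^2+B),\qquad\mc G\le C\bigl(1+h^{-1}A+h^{-3/2}B+h^{-3/2}t_\veps\bigr).
\end{equation}
The second bound gives the assertion about $\mc G$.

The residual of the mass equation is
$$
f=\pa_ts^a+u^b\cdot\nabla s^a+\nabla^\perp\phi\cdot\nabla\rho_0+\dive(s^a\nabla^\perp\phi).
$$
The last term is handled by \eqref{eq:quad}. In the other terms the leading amplitudes are
$$
h^{1/2}(\gamma S+iqS+i\beta F)=0,\qquad h^{-1/2}(\gamma_1S_1+i\beta F_1)=0 .
$$
What remains is $\re(f_1e^{i\xi\cdot x/h})$ with $\|f_1\|_{C^1}\le C(h^{3/2}|\log h|A+hB)$. Its $H^{-1}$ norm gains a factor $h$, which gives the required bound.

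In $g$, the field $\rho_0(u^b)^\perp$ is a gradient, and $\rho_0(\nabla^\perp\phi)^\perp$ equals $\phi\nabla\rho_0$ up to a gradient. The other terms that involve only $(\rho_0,u^b)$ are $O(\iota)$. The leading oscillating terms have the amplitudes
\begin{gather*}
h^{-3/2}\bigl(F\nabla\rho_0+Su_0^\perp+i\nu|\xi|^2F\xi^\perp\bigr),\\
h^{-5/2}F_1\bigl(\nabla\rho_0+i\nu|\xi|^2\xi^\perp-i\rho_0\gamma_1\xi^\perp\bigr).
\end{gather*}
Both are orthogonal to $\xi^\perp$, by the definitions of $F$ and $\gamma_1$. Since
$$
\varphi\,\xi\,e^{i\xi\cdot x/h}=-ih\nabla(\varphi e^{i\xi\cdot x/h})+ih\,e^{i\xi\cdot x/h}\nabla\varphi ,
$$
they contribute $O(h^{-1/2}A+h^{-1}B)$ to $\mathbb Pg$. The term $\veps^{-1}s^a\nabla\phi$ is bounded in \eqref{eq:quad}. The remaining terms come from derivatives of the amplitudes, from inertia, from $u^b-u_0$, and from the layer part of $\veps^{-1}s^au_0^\perp$. They are all $O(h^{-1/2}|\log h|A+h^{-1}B)$.
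\end{proof}

\subsection{Conclusion}

Take $u_{0,\veps}=u^a(0)$. Then $\|u_{0,\veps}-u_0\|_{C^n}\le C_nh^{p-1/2-n}$ for all $n\ge0$, which gives the bounds on the data stated in Theorem \ref{t:unstable}.

We apply Lemmas \ref{l:growth} and \ref{l:res}. Since $\lambda_-<\lambda_+<2\lambda_-$, as long as $\mc N\le\delta_0$ we have
$$
\mc N(t)\le C\int_0^te^{\lambda_+(t-t')/h}\mc R\,dt'\le C\bigl(\iota h+h^{1/3+p}\bigr)e^{\lambda_+t/h}+CA(t)^2 .
$$
Now $e^{\lambda_+t_\veps/h}=h^{-p\lambda_+/\lambda_-}$, so \eqref{eq:gap} yields
$$
\mc N(t)\le\bigl(C\delta^2+o(1)\bigr)e^{\lambda_+(t-t_\veps)/h}.
$$
If $\delta$ is small, this holds on all of $[0,t_\veps]$ by continuity. We also have $\int_0^{t_\veps}\mc R\,dt\le C\delta^2+o(1)$. Integrating the inequality of Lemma \ref{l:growth} gives
$$
\int_0^{t_\veps}\|\nabla w\|^2dt+\veps^{-1}\|r(t_\veps)\|^2\le C\delta^4+o(1).
$$
On the other hand, the formulas for $\phi$ and $s^a$ show that, with $c>0$ independent of $\delta$,
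$$
\int_{t_\veps-h}^{t_\veps}\|\nabla u^a\|^2dt\ge c\delta^2-o(1),\qquad\veps^{-1}\|s^a(t_\veps)\|^2\ge c\delta^2-o(1).
$$
Fixing $\delta$ small enough proves \eqref{eq:loss}. By \eqref{eq:EI} and \eqref{eq:sLp}, every limit point satisfies $\|u(t)\|_H^2\le\|u_0\|_H^2-2c_0$. By contrast $\bar u(t)\to u_0$ in $H$ as $t\to0$. This proves (i), and the first assertion of (ii).

It remains to produce a continuum of limits in case (ii). For $\vartheta\in[0,1]$, let $u_\veps^\vartheta$ be the velocity of the solution with data $(\rho_0,u_0+\vartheta(u_{0,\veps}-u_0))$. Thus $u_\veps^0=\bar u$. Put $\mc J(v)=\int_0^T(v,u_0)\,dt$. If $T$ is small, then
$$
\limsup_{\veps\to0}\mc J(u_\veps^1)\le j_1:=T\|u_0\|_H\bigl(\|u_0\|_H^2-2c_0\bigr)^{1/2}<\mc J(\bar u).
$$
For fixed $\veps$, the map $\vartheta\mapsto\mc J(u_\veps^\vartheta)$ is continuous. So for each $j\in(j_1,\mc J(\bar u))$ and each small $\veps$ there is $\vartheta_\veps$ with $\mc J(u_\veps^{\vartheta_\veps})=j$. Every limit point $u$ of this family has $\mc J(u)=j$, and different values of $j$ give different limits. Theorem \ref{t:unstable} is proved.\qed

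%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
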